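\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\Z}{\mathbb{Z}}

\title{A Short Proof that Hyperbolic 3-Manifold Groups\\
are Subgroup Conjugacy Separable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subgroup conjugacy separability means that the finite quotients of a group
distinguish the conjugacy classes of its finitely generated subgroups. We give
a short proof, without hierarchies or profinite trees, of the theorem of Chagas
and Zalesskii that the fundamental group of a closed or cusped hyperbolic
3-manifold has this property. The argument also shows that finite quotients
detect whether a subgroup is conjugate into a given finitely generated one.
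\end{abstract}

\section{Introduction}

Following Bogopolski and Grunewald \cite{BG}, we call a group \emph{subgroup
conjugacy separable} if two finitely generated subgroups are conjugate as soon
as their images are conjugate in every finite quotient. In a finitely presented
group this makes the conjugacy of such subgroups decidable.

The property holds for virtually polycyclic groups \cite{GS}, free groups
\cite{BG}, finitely generated virtually free groups \cite{CZ15}, surface groups
\cite{BB14} and limit groups \cite{CZ16}. Its restriction to quasiconvex
subgroups holds in hyperbolic virtually special groups (\cite{CZ16}, and
\cite{BB16} in the torsion free case). Bogopolski and Bux \cite{BB16} asked
about hyperbolic 3-manifold groups, and Chagas and Zalesskii \cite{CZ19}
answered with the following theorem. Our purpose is to give it a simpler proof.

\begin{thm}\label{main}
Let $M$ be a hyperbolic $3$-manifold of finite volume, closed or with cusps,
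and not necessarily orientable. Then $\pi_1M$ is subgroup conjugacy separable.
\end{thm}

The proof in \cite{CZ19} starts from the hereditary conjugacy separability and
the subgroup separability of $\pi_1M$. It then proceeds by induction along a
hierarchy, comparing minimal invariant subtrees in Bass--Serre trees and in
their profinite analogues. We start from the same two facts, but take the second
in the form in which it is actually proved: up to finite index, a finitely
generated subgroup is either the fibre group of a finite cover or a virtual
retract. The induction and the trees can then be dropped, and three lemmas of a
few lines each suffice.

The treatment of retracts is not new. Lemma~\ref{retract} is an argument of
Ribes and Zalesskii \cite[Section 3]{RZ16}, and Lemma~\ref{centralizer} is a form
of Minasyan's centralizer criterion \cite[Proposition 3.2]{M}. Chagas and
Zalesskii combined the two in \cite[Lemma 2.1 and Corollary 2.3]{CZ16}; this is
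the closest earlier work, and Case 2 of our proof follows it. Our observation is
that all the remaining cases (fibres, twisted $I$-bundles and cusps) take place
in a virtually abelian section of $\pi_1M$, where conjugacy is a linear problem
(Lemma~\ref{abelian}). All three lemmas are proved in full.

A few more lines settle the into-conjugacy version, which is the other half of
the question in \cite{BB16}.

\begin{thm}\label{into}
Let $M$ be as above, and let $A,B\leq\pi_1M$ with $B$ finitely generated. If the
image of $A$ is conjugate into the image of $B$ in every finite quotient of
$\pi_1M$, then $A$ is conjugate into $B$.
\end{thm}

The paper \cite{CZ19} also states a result on general subgroup separable
hyperbolic virtually special groups, which we do not consider here.

\section{Preliminaries}

We write $x^g=g^{-1}xg$. A residually finite group $G$ is regarded as a subgroup
of its profinite completion $\wh G$, and a bar denotes closure in $\wh G$. A
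subset $X\subseteq G$ is \emph{separable} if $\ol X\cap G=X$. The group $G$ is
\emph{subgroup separable} if its finitely generated subgroups are separable. It
is \emph{conjugacy separable} if elements of $G$ that are conjugate in $\wh G$
are conjugate in $G$, and \emph{hereditarily} so if all its finite index
subgroups are conjugacy separable. A subgroup $R$ is a \emph{virtual retract} if
there are a finite index subgroup $K\geq R$ of $G$ and a homomorphism
$r\colon K\to R$ that is the identity on $R$.

The following standard facts (see \cite[Chapter 3]{RZ10}) will be used freely.
\begin{itemize}
\item If $K$ has finite index in $H\leq G$, then $\ol H=H\ol K=\ol KH$, and
$\ol K$ has finite index in $\ol H$.
\item A subgroup $H$ is separable, and $\ol H$ is identified with $\wh H$, if $H$
has finite index in $G$, or if $H$ is finitely generated and $G$ is subgroup
separable.
\item By compactness, $A$ is conjugate to (respectively, into) $B$ in every
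finite quotient of $G$ if and only if $\ol A^{\,\gamma}=\ol B$ (respectively,
$\ol A^{\,\gamma}\leq\ol B$) for some $\gamma\in\wh G$.
\end{itemize}

For the rest of this section, $G=\pi_1M$ with $M$ as in Theorem~\ref{main}, and
$G^+$ is the orientation preserving subgroup, of index at most $2$. The group
$G$ is finitely generated, torsion free and residually finite. We quote two
theorems about it.

\begin{thm}[{\cite[Theorem 1.3]{HWZ}}]\label{cs}
The fundamental group of a compact orientable $3$-manifold is conjugacy
separable.
\end{thm}

So $G^+$ is hereditarily conjugacy separable. By Scott's core theorem \cite{S},
the same is true of every finitely generated subgroup of $G^+$; this is needed
only for Theorem~\ref{into}.

\begin{thm}[{see \cite[Theorem 3.20]{AFW}}]\label{dichotomy}
Every finitely generated subgroup $B$ of $G$ has a finite index subgroup $R$
such that either
\begin{enumerate}
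\item[(a)] $R$ is normal in a finite index subgroup $K$ of $G$, and
$K/R\cong\Z$; or
\item[(b)] $R$ is a virtual retract of $G$.
\end{enumerate}
In particular, $G$ is subgroup separable.
\end{thm}

Alternative (a) holds when $B\cap G^+$ is geometrically infinite, by tameness
\cite{A04,CG} and the covering theorem \cite{C}. Alternative (b) holds when it
is geometrically finite, by virtual specialness \cite{A13,W} together with
\cite{HW} and \cite[Theorem 1.3]{CDW}. We pass from $B$ to a finite index
subgroup in order to allow for twisted $I$-bundles and for non-orientable $M$.

Finally, we need two elementary facts about the action of $G$ on $\mathbb H^3$
(see \cite[Chapters 5 and 12]{Ra}). Call an element \emph{loxodromic} if it acts
as a non-trivial translation on some geodesic.
\begin{enumerate}
\item[(G1)] The centralizer of a loxodromic element is infinite cyclic.
\item[(G2)] A non-trivial subgroup without loxodromic elements lies in a cusp
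subgroup $P$. The group $P$ is the fundamental group of a torus or a Klein
bottle, and it contains the centralizer of each of its non-trivial elements.
\end{enumerate}

\section{General results}

In this section $G$ is any residually finite group. The first two lemmas move a
conjugating element of $\wh G$ into the closure of a centralizer.

\begin{lem}\label{retract}
Let $R$ be a virtual retract of $G$, and let $a\in G$ and $\gamma\in\wh G$
satisfy $a^\gamma\in\ol R$. Then $a^{\gamma\beta}\in R$ for some $\beta\in\ol R$.
\end{lem}

\begin{proof}
Let $r\colon K\to R$ be a retraction from a finite index subgroup. It extends
continuously to a retraction $\hat r\colon\ol K\to\ol R$. Write $\gamma=g\kappa$
with $g\in G$ and $\kappa\in\ol K$. Then $a^g\in\ol K\cap G=K$, and
$$a^\gamma=\hat r\bigl((a^g)^\kappa\bigr)=r(a^g)^{\hat r(\kappa)}.$$
Take $\beta=\hat r(\kappa)^{-1}$.
\end{proof}

\begin{lem}\label{centralizer}
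Let $G_0$ be a hereditarily conjugacy separable subgroup of finite index in $G$,
and let $a\in G_0$ and $\gamma\in\wh G$ satisfy $a^\gamma\in G$. Then $\gamma$
lies in the closure of $X=\{g\in G\mid a^g=a^\gamma\}$. In particular,
$\gamma\in\ol{C_G(a)}\,g$ for some $g\in G$.
\end{lem}

\begin{proof}
Let $N\leq G_0$ be a finite index normal subgroup of $G$, and put
$L=\langle a\rangle N$. Write $\gamma=\nu g$ with $\nu\in\ol N$ and $g\in G$.
Then $a^\nu\in\ol L\cap G=L$. Since $L$ is conjugacy separable, $a^\nu=a^n$ for
some $n\in L=\langle a\rangle N$, and we may take $n\in N$. Thus
$ng\in X\cap\ol N\gamma$. The sets $\ol N\gamma$ form a base of neighbourhoods
of $\gamma$, so $\gamma\in\ol X$. Being non-empty, $X$ is a coset of $C_G(a)$.
\end{proof}

The third lemma is really a statement about virtually abelian groups. For the
conjugacy of subgroups in the much larger class of virtually polycyclic groups,
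see \cite{GS}.

\begin{lem}\label{abelian}
Let $G$ be finitely generated, $T$ a finite index normal subgroup, and
$A,B\leq G$ with $[T,T]\leq B$. If $A^\gamma\leq\ol B$ for some
$\gamma\in\wh G$, then $A$ is conjugate into $B$ in $G$.
\end{lem}

\begin{proof}
Factoring out $[T,T]$, we may assume that $T$ is abelian. Replacing $A$ by a
conjugate, we may assume that $\gamma\in\ol T$. Let $x=(x_1,\dots,x_n)$ be a
tuple generating $A$. We regard it as an element of the direct power $G^{(n)}$,
on which $G$ acts by simultaneous conjugation.

Since $T$ is abelian and normal, $t\mapsto x^{-1}x^t$ is a homomorphism
$T\to T^{(n)}$. If $L$ is its image, then $\{x^t\mid t\in T\}=xL$. Hence
$x^\gamma\in x\ol L\cap\ol{B^{(n)}}$, and so $x$ lies in the closure of
$B^{(n)}L$. This set is a finite union of cosets of the subgroup
$(B\cap T)^{(n)}L$ of $T^{(n)}$. It is therefore separable, because all
subgroups of a finitely generated virtually abelian group are. Thus
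$x\in B^{(n)}L$, which means that $x^t\in B^{(n)}$ for some $t\in T$.
\end{proof}

\section{Manifolds}

Let $G=\pi_1M$ again. Case 3 below does not arise when $M$ is closed.

\begin{proof}[Proof of Theorem \ref{main}]
Let $A$ and $B$ be finitely generated subgroups with $\ol A^{\,\gamma}=\ol B$
for some $\gamma\in\wh G$. It suffices to find $g\in G$ with $A^g\leq B$.
Indeed, in each finite quotient the images of $A^g$ and $B$ have the same order,
so they then coincide, and $A^g=B$ by subgroup separability. We may assume that
$A\neq1$. Let $R\leq B$ be given by Theorem~\ref{dichotomy}.

\medskip\noindent
\emph{Case 1: $R$ satisfies} (a). Let $T$ be the normal core of $K$ in $G$, and
put $H=BT$. Then $H$ has finite index in $G$, and $[T,T]\leq R\leq B$. Write
$\gamma=g\tau$ with $g\in G$ and $\tau\in\ol H=\wh H$. Then
$(A^g)^\tau\leq\ol B$, so $A^g\leq\ol H\cap G=H$. Lemma~\ref{abelian}, applied
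to $H$, conjugates $A^g$ into $B$.

\medskip
From now on $R$ is a virtual retract. Choose $1\neq a\in A$, loxodromic if
possible. Since $\ol R$ has finite index in $\ol B$, after replacing $a$ by a
positive power we have $a\in G^+$ and $a^\gamma\in\ol R$. By
Lemma~\ref{retract}, $a^{\gamma\beta}\in G$ for some $\beta\in\ol B$. By
Lemma~\ref{centralizer} with $G_0=G^+$, we can write $\gamma\beta=\delta g$ with
$\delta\in\ol{C_G(a)}$ and $g\in G$. Replacing $B$ by $B^{g^{-1}}$, we obtain
\begin{equation}\label{star}
\ol A^{\,\delta}=\ol B,\qquad \delta\in\ol{C_G(a)}.
\end{equation}

\noindent
\emph{Case 2: $a$ is loxodromic.} By (G1), $\langle a\rangle$ has finite index
in $C_G(a)$. So $\delta=\alpha c$ with
$\alpha\in\ol{\langle a\rangle}\leq\ol A$ and $c\in C_G(a)$. Then
$\ol A^{\,c}=\ol A^{\,\delta}$, and $A^c\leq\ol B\cap G=B$.

\medskip\noindent
\emph{Case 3: $A$ has no loxodromic element.} By (G2), $A$ and $C_G(a)$ lie in a
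cusp subgroup $P$. Hence $\delta\in\ol P=\wh P$, and \eqref{star} gives
$B\leq\ol P\cap G=P$. Lemma~\ref{abelian}, applied to $P$ with $T$ its
translation subgroup, conjugates $A$ into $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{into}]
Now we have only $\ol A^{\,\gamma}\leq\ol B$. Cases 1 and 2 are unchanged, and
\eqref{star} holds with $\leq$ in place of equality; finite generation of $A$
was not used in these steps. In Case 3, the group $A\leq P$ is $\Z$, $\Z^2$ or
the Klein bottle group, so we may choose $a$ in its centre. Then
$a=a^\delta\in\ol B\cap G=B$, and every element of $A^\delta\leq\ol B=\wh B$
centralizes $a$. Lemma~\ref{centralizer}, applied to $B$ and its subgroup
$B\cap G^+$, gives $A^\delta\leq\ol{C_B(a)}\leq\ol{B\cap P}$. Since
$\delta\in\wh P$, Lemma~\ref{abelian} conjugates $A$ into $B\cap P$.
\end{proof}

\begin{rem}
Fibres do need a separate case. Let $M$ be closed, orientable and fibred, with
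$G=S\rtimes\langle t\rangle$. Take $A=B=S$ and $\gamma=t^\lambda$, where
$\lambda\in\wh\Z\setminus\Z$. For $1\neq a\in S$, the cyclic group $C_G(a)$ lies
in $S$. If $a^{\gamma\beta}\in G$ for some $\beta\in\ol S$, then
Lemma~\ref{centralizer} gives $\gamma\in\ol S\,G$, and so $\lambda\in\Z$, a
contradiction. Thus the conclusion of Lemma~\ref{retract} fails for $S$. For the
same reason, the adjustability property of \cite[Definition 2.3]{CZ19} fails
here if the conjugator $\gamma$ is prescribed.
\end{rem}

\end{document}
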